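\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[right=3cm,left=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\mathord{\left|#1\right|}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zsum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\li}{li}

\begin{document}

\title[The first sign change in Mertens' Theorem]{A short proof of B\"uthe's bound for the first sign change in Mertens' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uthe showed that $\sum_{p\leq x}1/p-\log\log x-M$ becomes negative before $\exp(495.702833165)$, by bounding a mean value of this function in terms of zeros of $\zeta(s)$. We give a short proof of a stronger form of his mean value inequality.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=0.26149\dots$ be the Mertens constant. By \cite{Mertens}, the difference
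\[
\Delta_M(x):=\sum_{p\leq x}\frac1p-\log\log x-M
\]
tends to zero as $x\to\infty$. It is positive up to $10^8$ \cite{RS62}, yet Robin \cite{Robin} proved that it has infinitely many sign changes. B\"uthe \cite{Buethe} located one of them. He obtained the following statement with $\exp(239.046541)$ in place of $\exp(242)$.

\begin{thm}\label{t:sign}
For some $x_0$ with $495.702833109\leq\log x_0\leq495.702833165$, we have $\Delta_M(x)<0$ throughout the interval $[x_0-\exp(242),x_0]$.
\end{thm}

His proof has an analytic part and a numerical part. The analytic part, which is the main result of his paper, bounds a mean value of $\Delta_M$ by a finite sum over zeros of $\zeta(s)$ \cite[Theorem 3.1]{Buethe}. It is modelled on Lehman's work on $\pi(x)-\li(x)$ \cite{Lehman}. The numerical part is one evaluation of this sum.

Here we simplify the analytic part. Theorem \ref{t:main} below implies B\"uthe's inequality for all his parameter values, and its proof uses only classical results. To deduce Theorem \ref{t:sign} we take the value of the finite sum from \cite{Buethe}; that computation has not been repeated.

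\section{Notations and Classical Results}

The non-trivial zeros of $\zeta(s)$ are written $\rho=\beta+i\gamma$ and counted with multiplicity, and $N(t)$ is the number of zeros with $0<\gamma\leq t$. A starred sum over $\rho$ is the limit of the sums over $\abs{\gamma}\leq t$ as $t\to\infty$. We say that it converges \emph{boundedly} if these partial sums are uniformly bounded on compact sets. All complex integrals are taken along horizontal paths. We put
\[
\pi_M(x)=\sum_{p\leq x}\frac1p,\qquad
\pi_M^*(x)=\sum_{p^m\leq x}\frac1{mp^m},\qquad
r_M(x)=\sum_{\substack{p^m>x\\ m\geq2}}\frac1{mp^m}.
\]
(The different normalization at jumps in \cite{Buethe} does not affect any mean value.) If $C_0$ is Euler's constant, then $M=C_0-\sum_p\sum_{m\geq2}1/(mp^m)$, and so
\begin{equation}\label{e:split}
\Delta_M(e^y)=P(y)+r_M(e^y),\qquad\text{where }P(y):=\pi_M^*(e^y)-\log y-C_0.
\end{equation}

Let $\psi$ and $\vartheta$ be the Chebyshev functions. We use von Mangoldt's formula
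\begin{equation}\label{e:mangoldt}
\psi(e^u)-e^u=-\zsum_\rho\frac{e^{\rho u}}{\rho}-\log(2\pi)-\frac12\log(1-e^{-2u}),
\end{equation}
which holds, with bounded convergence, if $u\geq1$ and $e^u$ is not a prime power \cite[Chapter 17]{Davenport}. From Rosser and Schoenfeld \cite{RS75} we take
\begin{equation}\label{e:theta}
\abs{\vartheta(t)-t}\leq\frac{t}{40\log t}\qquad(t\geq678407),
\end{equation}
and from Rosser \cite[Lemma 17 and Theorem 19]{Rosser} we take
\begin{equation}\label{e:gamma2}
\sum_\rho\frac1{\gamma^2}<0.0463
\end{equation}
and, for $t\geq10^3$,
\begin{equation}\label{e:N}
\abs{N(t)-\frac t{2\pi}\log\frac t{2\pi e}-\frac78}\leq0.137\log t+0.443\log\log t+1.588\leq\frac12\log t.
\end{equation}

\section{Description of the Method}

As in \cite{Buethe}, we average against the non-negative kernel
\[
K_{c,\eps}(y)=\frac{c}{2\eps\sinh c}\,I_0\Bigl(c\sqrt{1-y^2/\eps^2}\Bigr)\qquad(\abs y<\eps),
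\]
where $I_0(t)=\sum_{n\geq0}(t/2)^{2n}/(n!)^2$. Its Fourier transform is Logan's function \cite{Logan}:
\begin{equation}\label{e:fourier}
\int_{-\eps}^{\eps}K_{c,\eps}(y)e^{-i\xi y}\,dy=\ell_{c,\eps}(\xi):=\frac c{\sinh c}\,\frac{\sin\sqrt{\eps^2\xi^2-c^2}}{\sqrt{\eps^2\xi^2-c^2}}.
\end{equation}
For this classical integral see \cite[Proposition 4.1]{FKBJ}. It holds for all complex $\xi$, since both sides are entire. In particular $K_{c,\eps}$ has integral $1$, and $\abs{\ell_{c,\eps}}\leq1$ on the real line. The mean value to be estimated is
\[
I=\int_{\omega-\eps}^{\omega+\eps}K_{c,\eps}(y-\omega)\,y\,e^{y/2}\Delta_M(e^y)\,dy.
\]

\begin{thm}\label{t:main}
Suppose that $0<\eps<10^{-3}$, $c\geq3$ and $\omega-\eps>200$, and that $\beta=1/2$ whenever $0<\gamma\leq T:=c/\eps$. Put $h=0$ if the Riemann hypothesis is true and $h=1$ if not. Then
\begin{equation}\label{e:main}
I\leq\sum_{\abs\gamma\leq T}e^{-i\gamma\omega}\ell_{c,\eps}(\gamma)\Bigl(\frac1\rho-\frac1{\omega\rho^2}\Bigr)+1-\frac{1.7}{\omega}+\mathcal E,
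\end{equation}
where
\[
\mathcal E=0.55\,e^{h\omega/2}\,\frac{e^{0.71\sqrt{c\eps}}}{\sinh c}\log T.
\]
For every $a\in(0,1)$ with $aT\geq10^3$ we also have
\begin{equation}\label{e:trunc}
\sum_{aT<\abs\gamma\leq T}\abs{e^{-i\gamma\omega}\ell_{c,\eps}(\gamma)\Bigl(\frac1\rho-\frac1{\omega\rho^2}\Bigr)}
\leq\frac{0.32+2.01c\eps}{ca^2}\,\frac{\cosh(c\sqrt{1-a^2})}{\sinh c}\log T.
\end{equation}
\end{thm}

This contains \cite[Theorem 3.1]{Buethe}. There, $\beta=1/2$ is assumed up to a height $H\geq T$, and the sum in \eqref{e:main} is followed by $1+5.4\times10^{-10}+\mathcal E_1+\mathcal E_2+\mathcal E_3$. The bound given for $\mathcal E_1$ is our $\mathcal E$ with $0.33\log(3c)>0.72$ in place of $0.55$, and the bounds given for $\mathcal E_2$ and $\mathcal E_3$ are positive. The counterpart of \eqref{e:trunc} has $3.51$ in place of $2.01$.

Two observations make the proof short. The first concerns possible zeros off the critical line, whose contributions carry a factor as large as $e^{\omega/2}$. B\"uthe overcomes this factor by $\lfloor\omega/2\rfloor$ partial integrations, Taylor expansions of the same order, and bounds for the derivatives of $\ell_{c,\eps}$. We integrate by parts once. The remainder is a superposition of the exponentials $e^{(1/2-s)y}$ along a horizontal ray. To the right of the critical line these are bounded trivially. The rest of the ray is kept exactly, and after averaging it involves only values of $\ell_{c,\eps}$ itself.

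The second observation is that the bias caused by the squares of primes is about $1-2/\omega$, so it is smaller than $1$. This gain pays for all our trivial estimates. No second-order expansion is needed, and \eqref{e:theta} replaces the bound for $\psi(t)/t-1$ of size $10^{-10}$ used in \cite{Buethe}. A term $2/\omega$ is familiar from the problem of $\pi(x)-\li(x)$, where it has the unfavourable sign; see \cite{SD,Revers}.

\section{The explicit formula for $\pi_M^*(x)$}

To each zero we attach the function
\[
F_\rho(y)=\frac{e^{(1/2-\rho)y}}{\rho}+\int_{1/2+i\gamma}^{\rho}\frac{e^{(1/2-s)y}}{s^2}\,ds.
\]
The integral vanishes if $\beta=1/2$. Estimating it by absolute values would lead to a formula like Lamzouri's \cite[Proposition 2.1]{Lamzouri}.

\begin{lemma}\label{l:explicit}
If $y\geq200$ and $e^y$ is not a prime power, then
\[
y\,e^{y/2}P(y)\leq\zsum_\rho F_\rho(y)+\frac{0.047}{y},
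\]
and the series converges boundedly.
\end{lemma}

\begin{proof}
We begin with the usual partial summation (compare \cite{RS62,BFKNW}). Let $f(u)=\psi(e^u)-e^u$. Then $dP(u)=df(u)/(ue^u)$ and $f(u)=O(e^u)$. Moreover $P(u)\to0$ as $u\to\infty$, by \eqref{e:split} and Mertens' Theorem. Hence
\[
P(y)=-\int_y^\infty\frac{df(u)}{ue^u}=\frac{f(y)}{ye^y}-\int_y^\infty f(u)\frac{u+1}{u^2e^u}\,du.
\]
We insert \eqref{e:mangoldt} on the right and integrate term by term. On a finite interval $[y,Y]$ this is justified by bounded convergence. We may then let $Y\to\infty$, because integration by parts gives the summable majorant
\[
\abs{\int_y^Y\frac{e^{(\rho-1)u}}{\rho}\,\frac{u+1}{u^2}\,du}\leq\frac{2(y+1)}{y^2\abs{\rho(\rho-1)}}\leq\frac1{\gamma^2}.
\]
Now undo the first partial integration in each term, and replace $\rho$ by $1-\rho$. This yields
\begin{equation}\label{e:explicit}
P(y)=\zsum_\rho\int_y^\infty\frac{e^{-\rho u}}u\,du+\int_y^\infty\frac{du}{ue^u(e^{2u}-1)},
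\end{equation}
again with bounded convergence. (The same identity is derived differently in \cite[Lemma 4.1]{Buethe}.)

Write $e^{-\rho u}/u=\int_\rho^{\infty+i\gamma}e^{-su}\,ds$. Since $\beta>0$, we may exchange the order of integration. One integration by parts in $s$ then gives
\[
y\,e^{y/2}\int_y^\infty\frac{e^{-\rho u}}u\,du
=\int_\rho^{\infty+i\gamma}\frac{y\,e^{(1/2-s)y}}{s}\,ds
=F_\rho(y)-\int_{1/2+i\gamma}^{\infty+i\gamma}\frac{e^{(1/2-s)y}}{s^2}\,ds.
\]
The last integral has modulus at most $1/(y\gamma^2)$, whatever the value of $\beta$. By \eqref{e:gamma2} these moduli sum to at most $0.0463/y$, so bounded convergence is preserved. Finally, the last term of \eqref{e:explicit} is at most $e^{-3y}$, and $ye^{-5y/2}<0.0007/y$.
\end{proof}

\section{The difference $\pi_M^*(x)-\pi_M(x)$}

This difference equals $C_0-M-r_M(x)$. We bound $r_M$ and keep its secondary term.

\begin{lemma}\label{l:powers}
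For $y\geq200$ we have $y\,e^{y/2}\,r_M(e^y)\leq1-1.8/y$.
\end{lemma}

\begin{proof}
Put $X=e^{y/2}$, $\delta=1/(20y)$ and $g(t)=1/(2t^2\log t)$. By \eqref{e:theta} we have $\vartheta(t)-\vartheta(X)\leq(1+\delta)(t-X)+2\delta X$ for $t\geq X$. Therefore
\[
\sum_{p>X}\frac1{2p^2}=-\int_X^\infty\bigl(\vartheta(t)-\vartheta(X)\bigr)g'(t)\,dt\leq(1+\delta)\int_X^\infty g(t)\,dt+\frac{2\delta}{Xy}.
\]
The substitution $t=Xe^v$ and the inequality $1/(1+q)\leq1-q+q^2$ for $q\geq0$ give
\[
Xy\int_X^\infty g(t)\,dt=\int_0^\infty\frac{e^{-v}\,dv}{1+2v/y}\leq1-\frac2y+\frac8{y^2}.
\]
So the squares contribute at most $1-2/y+8/y^2+3\delta\leq1-1.81/y$ to $ye^{y/2}r_M(e^y)$.

For a fixed $p$, the terms of $r_M(e^y)$ with $m\geq3$ sum to at most $\frac23\min(e^{-y},p^{-3})$, by comparison with a geometric series. Their total over all $p$ is thus at most
\[
\frac23\int_0^\infty\min(e^{-y},t^{-3})\,dt=e^{-2y/3}.
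\]
Since $ye^{-y/6}<0.01/y$, the lemma follows.
\end{proof}

\section{Bounding the sum over zeros}

\subsection{Sums of Monotone Functions}
We need a variant of \cite[Lemma 1]{Lehman}.

\begin{lemma}\label{l:count}
If $U\geq10^3$ and $f\colon[U,\infty)\to[0,\infty)$ is non-increasing, then
\[
\sum_{\abs\gamma>U}f(\abs\gamma)\leq\frac1\pi\int_U^\infty f(t)\log t\,dt+2f(U)\log U.
\]
\end{lemma}

\begin{proof}
For $V\geq U$, the estimate \eqref{e:N} gives
\[
N(V)-N(U)\leq\log U+\int_U^V\Bigl(\frac1{2\pi}\log\frac t{2\pi}+\frac1{2t}\Bigr)dt\leq\log U+\frac1{2\pi}\int_U^V\log t\,dt.
\]
Apply this to the interval on which $f>\lambda$, and integrate over $0<\lambda<f(U)$. Doubling the result accounts for the zeros with $\gamma<0$.
\end{proof}

\subsection{Estimates for Logan's Function}
Let $c$, $\eps$, $T$ and $a$ be as in Theorem \ref{t:main}, so that $T>3000$. The next two lemmas take the place of estimates of the same shape which \cite{Buethe} quotes from \cite{BuetheB} and \cite{BuetheA}. We prove both directly. Put
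\[
\mu(t)=\min\bigl(c,\,(t^2/T^2-1)^{-1/2}\bigr)\quad\text{for }\abs t>T,\qquad\mu(T)=c.
\]

\begin{lemma}\label{l:tail}
For real $t$ and $v$ with $\abs t>T$ and $\abs v\leq1/2$ we have
\[
\abs{\ell_{c,\eps}(t+iv)}\leq\frac{e^{0.71\sqrt{c\eps}}}{\sinh c}\,\mu(t).
\]
Moreover, $\sum_{\abs\gamma>T}\mu(\gamma)/\abs\gamma\leq0.546\log T$.
\end{lemma}

\begin{proof}
Let $z=\eps(t+iv)$ and $w^2=z^2-c^2$, and put $u=\eps\abs v$ and $D=\abs z^2-c^2>0$. Then
\[
\abs w^4=D^2+4c^2u^2\qquad\text{and}\qquad\Re(w^2)=D-2u^2.
\]
Hence $D\leq\abs w^2\leq D+2cu$. It follows that $\abs w^2\geq c^2(t^2/T^2-1)$ and
\[
(\Im w)^2=\tfrac12\bigl(\abs w^2-\Re(w^2)\bigr)\leq cu+u^2\leq\frac{c\eps}2+\frac{\eps^2}4\leq0.71^2c\eps.
\]
The first claim now follows from $\abs{\sin(w)/w}\leq e^{\abs{\Im w}}\min(1,1/\abs w)$.

For the second claim, apply Lemma \ref{l:count} with $U=T$ and $f(t)=\mu(t)/t$. We have $f(T)=\eps$, and the substitution $t=T/\cos\phi$ gives
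\[
\int_T^\infty f(t)\log t\,dt\leq\int_0^{\pi/2}\log\frac T{\cos\phi}\,d\phi=\frac\pi2\log(2T).
\]
So the sum is at most $\frac12\log(2T)+2\eps\log T$. This is less than $0.546\log T$, as $\log T>8$.
\end{proof}

\begin{lemma}\label{l:middle}
We have
\[
\sum_{aT<\abs\gamma\leq T}\abs{\frac{\ell_{c,\eps}(\gamma)}{\gamma}}\leq\frac{1/\pi+2c\eps}{ca^2}\,B\log T,
\qquad\text{where }B=\frac{\cosh(c\sqrt{1-a^2})}{\sinh c}.
\]
\end{lemma}

\begin{proof}
For $aT\leq t\leq T$ we have $\ell_{c,\eps}(t)=\frac c{\sinh c}\frac{\sinh w}w$ with $w=\sqrt{c^2-\eps^2t^2}$. So $f(t)=\ell_{c,\eps}(t)/t$ is positive and decreasing there. From $\sinh w\leq w\cosh w$ we get $f(aT)\leq\eps B/a\leq\eps B/a^2$. Since $w\,dw=-\eps^2t\,dt$, we also get
\[
\int_{aT}^Tf(t)\,dt\leq\frac1{a^2T^2}\int_{aT}^Tt\,\ell_{c,\eps}(t)\,dt
=\frac1{ca^2\sinh c}\int_0^{c\sqrt{1-a^2}}\sinh w\,dw\leq\frac B{ca^2}.
\]
Now put $f(t)=0$ for $t>T$ and apply Lemma \ref{l:count} with $U=aT$.
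\end{proof}

\section{Proof of Theorem \ref{t:main}}

By \eqref{e:split} and Lemmas \ref{l:explicit} and \ref{l:powers}, almost all $y\in[\omega-\eps,\omega+\eps]$ satisfy
\[
y\,e^{y/2}\Delta_M(e^y)\leq\zsum_\rho F_\rho(y)+1-\frac{1.753}{y}\leq\zsum_\rho F_\rho(y)+1-\frac{1.75}{\omega}.
\]
We multiply by $K_{c,\eps}(y-\omega)$ and integrate term by term, using bounded convergence. By \eqref{e:fourier}, this turns $e^{(1/2-s)y}$ into
\[
G(s)=e^{(1/2-s)\omega}\,\ell_{c,\eps}\Bigl(\frac{s-1/2}{i}\Bigr).
\]
Thus
\[
I\leq\zsum_\rho\Phi_\rho+1-\frac{1.75}\omega,\qquad\text{where }\Phi_\rho=\frac{G(\rho)}\rho+\int_{1/2+i\gamma}^\rho\frac{G(s)}{s^2}\,ds.
\]

If $\abs\gamma\leq T$, then $\beta=1/2$ and $\Phi_\rho=e^{-i\gamma\omega}\ell_{c,\eps}(\gamma)/\rho$. If $\abs\gamma>T$, then the path from $1/2+i\gamma$ to $\rho$ has length at most $1/2$, and $\abs{\Re s-1/2}\leq h/2$ on it. The first part of Lemma \ref{l:tail} therefore gives
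\[
\abs{\Phi_\rho}\leq\Bigl(1+\frac1{2T}\Bigr)e^{h\omega/2}\,\frac{e^{0.71\sqrt{c\eps}}}{\sinh c}\,\frac{\mu(\gamma)}{\abs\gamma}.
\]
By the second part, these terms sum to at most $\mathcal E$. We have shown that
\begin{equation}\label{e:simple}
I\leq\sum_{\abs\gamma\leq T}\frac{e^{-i\gamma\omega}\ell_{c,\eps}(\gamma)}{\rho}+1-\frac{1.75}\omega+\mathcal E.
\end{equation}
By \eqref{e:gamma2} and $\abs{\ell_{c,\eps}(\gamma)}\leq1$, the sums in \eqref{e:main} and \eqref{e:simple} differ by at most $0.0463/\omega$. This proves \eqref{e:main}.

For $\abs\gamma>10^3$ we have $\abs{1/\rho-1/(\omega\rho^2)}\leq1.00001/\abs\gamma$, so Lemma \ref{l:middle} gives \eqref{e:trunc}.
\qed

\section{Numerical Results}

It remains to deduce Theorem \ref{t:sign}. We use B\"uthe's parameters
\[
\omega=495.702833137,\qquad c=280,\qquad\eps=2.8\times10^{-8},\qquad a=0.4,
\]
for which $T=10^{10}$. Two published computations enter here. First, all zeros with $0<\gamma\leq10^{10}$ lie on the critical line \cite{FKBJ,PT}. Second, by \cite[Section 8]{Buethe},
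\[
S:=\sum_{\abs\gamma\leq4\times10^9}e^{-i\gamma\omega}\ell_{c,\eps}(\gamma)\Bigl(\frac1\rho-\frac1{\omega\rho^2}\Bigr)\leq-1.00015419.
\]
We shall only use that $S\leq-1$.

We have $\log T<23.1$, $c-\omega/2>32$ and $c-c\sqrt{1-a^2}>23$. Hence $\mathcal E<26e^{-32}$, and the right hand side of \eqref{e:trunc} is less than $0.17e^{-23}$. Together these are less than $10^{-10}$, so Theorem \ref{t:main} yields
\[
I\leq S+1-\frac{1.7}\omega+10^{-10}<-0.0034.
\]
Since $K_{c,\eps}$ is non-negative with integral $1$, there is an $x_0$ with $\abs{\log x_0-\omega}\leq\eps$ and
\[
\Delta_M(x_0)<-\frac{0.0034}{\sqrt{x_0}\log x_0}.
\]
Let $d=\exp(242)$, so that $d<e^{-5.85}\sqrt{x_0}<0.0029\sqrt{x_0}$. As $\pi_M$ is non-decreasing, every $x\in[x_0-d,x_0]$ satisfies
\[
\Delta_M(x)\leq\Delta_M(x_0)+\frac{d}{(x_0-d)\log(x_0-d)}<\frac{-0.0034+0.003}{\sqrt{x_0}\log x_0}<0.
\]
This proves Theorem \ref{t:sign}.
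\qed

\end{document}
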